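\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\F}{{\bf F}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\PP}{{\bf P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Or}{{\rm O}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title[Enriques surfaces]{Classification of Enriques surfaces covered by an arbitrary supersingular $K3$ surface in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

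\begin{abstract}
The Enriques surfaces covered by a given supersingular $K3$ surface in characteristic 2 form finitely many 1-dimensional families. We classify these families and find their exact number, for every such $K3$ surface.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The ground field $k$ is algebraically closed of characteristic 2. We say that an Enriques surface is \emph{covered} by a $K3$ surface $Y$ if $Y$ is the minimal resolution of its canonical double cover $\bar Y$.

A complex $K3$ surface covers only finitely many Enriques surfaces (Ohashi \cite{Oh}), and so does a supersingular $K3$ surface in odd characteristic (Behrens \cite{Be}). In characteristic 2, Ekedahl, Hyland and Shepherd-Barron \cite{EHS} described the moduli of Enriques surfaces covered by supersingular $K3$ surfaces by an open piece of a $\PP^1$-bundle over a period space. By their work and that of Schr\"oer \cite{Sc} and Matsumoto \cite{Ma1}, there are eight possible configurations of singularities on $\bar Y$, and the Enriques quotients of a fixed $\bar Y$ are parametrized by an open subset of $\PP^1$. We call the set of these quotients a \emph{family}.

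It remains to find the families which belong to a given $Y$. Kond\=o \cite{Ko} proved that there are exactly three when the Artin invariant $\sigma$ is 1. Kond\=o and Schr\"oer \cite[Theorem 6.1]{KS} constructed one whenever $\sigma\le 3$. We know of no determination of their number for any $\sigma\geq 2$.

In this paper we solve the problem for every $Y$. The answer depends only on $\sigma$ and on the non-symplectic index $n$, the order of the image of $\Aut(Y)$ in ${\rm GL}(H^0(Y,\Omega^2_Y))$. Our main result is as follows. Theorems \ref{Main1} and \ref{Main2} give the families themselves and their numbers for each configuration.

\begin{theorem}\label{main}
Let $Y$ be a supersingular $K3$ surface with Artin invariant $\sigma$ and non-symplectic index $n$. Then $(\sigma,n)$ appears in the table below, and the Enriques surfaces covered by $Y$ form exactly $N$ disjoint families. Each family is $1$-dimensional$:$ an isomorphism class occurs for only finitely many values of the parameter.
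\begin{center}\upshape\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l}
$\sigma$&$n$&$N$\\ \hline
1&3&3\\
2&1, 5&172,\ \ 36\\
3&1, 3, 9&20864,\ \ 6992,\ \ 2332\\
4&1, 17&14146705,\ \ 832161\\
5&1, 3, 33&48711559798,\ \ 16237211474,\ \ 1476110134\\
6&1, 5, 65&646665245091008,\ \ 129333049018368,\ \ 9948696078336\\
7&1, 3, 129&24928929585967300608,\ \ 8309643195430928384,\ \ 193247516172812288\\
8&1, 257&$2^{27}\cdot 11\cdot 13\cdot 43\cdot 127\cdot 257\cdot 83335181/n$\\
9&1, 3, 9, 513&$2^{42}\cdot 3^6\cdot 11\cdot 13\cdot 17\cdot 19\cdot 43\cdot 127\cdot 257\cdot 1877/n$\\
10&1, 5, 1025&$2^{60}\cdot 3^3\cdot 5^2\cdot 7\cdot 13\cdot 17\cdot 19\cdot 41\cdot 43\cdot 73\cdot 127\cdot 257/n$
\end{tabular}
\end{center}
A configuration of singularities occurs on one of their canonical covers if and only if $\sigma$ is in the following range$:$
\[
\begin{array}{ll@{\qquad}ll}
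12A_1:&1\le\sigma\le10,& 5A_1+E_7,\ D_4+D_8:&3\le\sigma\le7,\\
8A_1+D_4:&1\le\sigma\le9,& D_4+E_8,\ D_{12}:&4\le\sigma\le6.\\
6A_1+D_6,\ 3D_4:&2\le\sigma\le8,
\end{array}
\]
\end{theorem}

\begin{remark}
By \cite[Theorem 1.4]{Ma1}, a family of type $12A_1$ has exactly one supersingular member. The other families whose cover has a node consist of classical surfaces, and the rest consist of supersingular ones. Hence $Y$ covers infinitely many supersingular Enriques surfaces if and only if $2\le\sigma\le8$.
\end{remark}

Kond\=o's proof uses the list of elliptic fibrations on the surface with $\sigma=1$. We count sublattices $E_{10}(2)$ of the N\'eron--Severi lattice instead, as in \cite{Oh} and \cite{Be}. In characteristic 2 this point of view goes back to \cite{EHS}, and our gluing argument refines the one in \cite[Proposition 4.1]{Ko}. The geometric step is to show that every sublattice with one of eight orthogonal complements comes from a canonical cover. The problem then becomes one about quadratic spaces over $\F_2$.

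Section \ref{sec2} collects facts on periods and canonical covers. In section \ref{sec3} we classify the sublattices, and in section \ref{sec4} we construct Enriques surfaces from them. Section \ref{sec5} treats $\sigma=1,2$ as examples. The general count is in section \ref{sec6}.

\section{Preliminaries}\label{sec2}

Root lattices are negative definite, a root is a vector of norm $-2$, and $E_{10}$ is the even unimodular lattice of signature $(1,9)$. An even lattice $L$ is \emph{of type} I if $x^2\in\Z$ for all $x\in L^*$. Then $2L^*\subset L$, and $A_L=L^*/L$ is a non-degenerate quadratic space over $\F_2$ with $q(x)=x^2\bmod 2$. Its sign is $+$ (split) or $-$ according as the signature of $L$ is $0$ or $4$ modulo 8. If $L$ is indefinite, it is determined by its signature and $\dim A_L$, and $\Or(L)\to\Or(A_L)$ is surjective (Nikulin \cite[Theorems 3.6.2, 3.6.3]{N}).

We fix a supersingular $K3$ surface $Y$ and a non-zero regular 2-form $\omega$ on it. The lattice $S={\rm NS}(Y)$ has signature $(1,21)$ and is of type I (Rudakov and Shafarevich \cite{RS1}). Thus $A=A_S$ has dimension $2\sigma$ and sign $-$. Let $W$ be the group generated by the reflections in the roots of $S$. A nodal curve is a smooth rational curve.

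Put $H=H^2_{\rm cris}(Y/W(k))$. The following facts hold in every characteristic (\cite{De}, \cite[\S1]{Og}): $H$ is unimodular, $H/2H=H^2_{\rm dR}(Y)$, the map $S/2S\to H^2_{\rm dR}(Y)$ is injective, and the kernel of Frobenius on $H^2_{\rm dR}(Y)$ is that of the surjection to $H^2(Y,\calO_Y)$. Let $\varphi=1\otimes{\rm Frob}$ on $A\otimes k$. The \emph{period} $P=H/(S\otimes W(k))\subset A\otimes k$ therefore satisfies
\begin{equation}\label{period}
P=P^\perp,\qquad P\cap A=0,\qquad P/(P\cap\varphi^{-1}P)\cong H^2(Y,\calO_Y).
\end{equation}
Let $G$ be the stabilizer of $P$ in $\Or(A)$. In odd characteristic the next lemma goes back to Ogus \cite{Og}, Nygaard \cite{Ny} and Jang \cite{J}.

\begin{lemma}\label{G}
The group $G$ is cyclic and acts faithfully on $P/(P\cap\varphi^{-1}P)$. If $1\ne\gamma\in G$, then $\F_2[\gamma]$ is a field $\F_{4^m}$ with $\sigma/m$ an odd integer, and $\gamma^{2^m+1}=1$. If moreover $\gamma$ generates $G$, then $|G|=2^m+1$.
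\end{lemma}
\begin{proof}
By (\ref{period}), $P$ contains no non-zero $\varphi$-stable subspace, and the dimension of $\bigcap_{i=0}^j\varphi^{-i}P$ drops by one at each step until it is 0. For $j=\sigma-1$ we get a line $ke_0$. Put $e_i=\varphi^ie_0$. Then $e_0,\dots,e_{\sigma-1}$ is a basis of $P$. The orthogonal complement of all the $e_i$ is $\varphi$-stable and lies in $P$, so $e_0,\dots,e_{2\sigma-1}$ is a basis of $A\otimes k$. Since $e_\sigma\notin P^\perp$, it is not orthogonal to $e_0$.

An element $\gamma\in G$ acts by $e_i\mapsto\zeta^{2^i}e_i$, where $\zeta^{2^\sigma+1}=1$. This proves the first assertion, and $\F_2[\gamma]\cong\F_2[\zeta]$. If $\gamma\neq1$, then $x\mapsto x^{2^\sigma}$ is an involution of this field which inverts $\zeta$. This proves the second. Every element of norm 1 in $\F_2[\gamma]$ preserves $P$ and the bilinear form. It also preserves $q$, because $q$ is the only $\gamma$-invariant quadratic form with this bilinear form. This proves the third.
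\end{proof}

The Torelli theorem in characteristic 2 is due to Rudakov and Shafarevich \cite{RS2}. Our count depends on its exact form, so we include a proof.

\begin{theorem}\label{torelli}
An isometry $g$ of $S$ which preserves the nef cone and $P$ is induced by an automorphism of $Y$. Consequently $n=|G|$, and the inverse image $\Gamma$ of $G$ in $\Or(S)$ is generated by $-1$, $W$ and $\Aut(Y)$.
\end{theorem}
\begin{proof}
We use the following results of Shimada \cite{Sh1}, \cite{Sh2}. There is a class $h$ with $h^2=2$ such that $|h|$ has no fixed component and contracts exactly 21 disjoint nodal curves $E_i$. Any such $h$ presents $Y$ as the resolution of a double plane $w^2=Q$. Here $Q$ is a sextic, and the zero scheme $Z$ of $dQ\in H^0(\Omega^1_{\PP^2}(6))$ consists of 21 reduced points $p_i$. Finally $Z$ determines $dQ$ up to a scalar \cite[Theorem 2.1]{Sh2}, and so it determines the double plane.

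The conditions on $h$ are numerical, so $g(h)$ and the $g(E_i)$ give a second double plane, with points $p_i'$. The classes $h,E_i$ span $S\otimes\Q$. Hence it suffices to find a projective transformation with $p_i\mapsto p_i'$.

Let $J$ be the kernel of $k^{21}=\bigoplus kE_i\to H^2_{\rm dR}(Y)$. Since $g$ extends to $H$, both double planes give the same $J\subset k^{21}$. The lattice $L=\la h,E_1,\dots,E_{21}\ra$ has $L^*=\frac12L$, so the kernel of $L\otimes k\to H/2H$ has dimension 11. As $S$ is of type I, $h+\sum E_i$ pairs evenly with $S^*$ and so lies in $2S$. Hence $\dim J=10$.

For a cubic $F$, contracting $\omega$ with $F\partial_w$ gives the closed form $F\,dx/Q_y$, which is regular outside the $E_i$. In suitable formal coordinates at $p_i$ we have $Q={\rm const}+uv$, and $dx/Q_y$ is a unit times $du/u$. So the form has logarithmic poles with residues $c_iF(p_i)$, where $c_i\neq0$ does not depend on $F$. By the residue sequence this vector of residues lies in $J$. The Koszul complex
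\begin{equation}\label{koszul}
0\to\calO(-9)\to T_{\PP^2}(-6)\to I_Z\to0
\end{equation}
shows that no cubic contains $Z$. Thus $J=\{(c_iF(p_i))_i\}$. We obtain two cubic Veronese surfaces $\Sigma,\Sigma'$ in $\PP(J^*)=\PP^9$, on which $p_i$ and $p_i'$ are the same point. It remains to show that $\Sigma=\Sigma'$. We adapt the proof of Green's vanishing theorem \cite{Gr}.

Let $q_1,\dots,q_6$ be a basis of the conics of the second plane. For non-zero linear forms $\ell,\ell'$ on that plane, regard $a=(\ell q_j)$ and $b=(\ell'q_j)$ as vectors of linear forms on $\PP^9$. The equations $a\wedge b=0$ cut out $\Sigma'$. Now restrict them to $\Sigma\cong\PP^2$. The entries of $a$ are independent cubics, so the values $a(x)$ span $k^6$. The entries of $a\wedge b$ are sextics through $Z$. By (\ref{koszul}), $a\wedge b=\la\theta,dQ\ra$ with $\theta\in\wedge^2k^6\otimes H^0(T_{\PP^2})$.

Since $a\wedge a\wedge b=0$, (\ref{koszul}) gives $a\wedge\theta=c\otimes\theta_0$, where $c\in\wedge^3k^6$ and $\theta_0$ spans the kernel of $H^0(T_{\PP^2}(3))\to H^0(\calO(9))$. Then $a\wedge c=0$, so $c=0$ and $a\wedge\theta=0$. For four general points $x_i$, the vector field $a(x_1)\wedge\dots\wedge a(x_4)\wedge\theta$ vanishes at each $x_i$ and hence is zero. The products $a(x_1)\wedge\dots\wedge a(x_4)$ span $\wedge^4k^6$, so $\theta=0$. Therefore $\Sigma\subset\Sigma'$.

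The last assertion follows from (\ref{period}) and Lemma \ref{G}, since $-1$ and $W$ act trivially on $A$.
\end{proof}

An Enriques surface covered by $Y$ is classical or supersingular, and its canonical cover has only rational double points (see \cite[\S2]{Ko}). We need the following results.

\begin{theorem}\label{known}
Let $\bar Y$ be a surface with rational double points whose minimal resolution is a supersingular $K3$ surface, and put $\fg=H^0(\bar Y,T_{\bar Y})$.
\begin{itemize}
\item[$(1)$] {\rm (\cite{EHS}, \cite[Theorems 1.2, 1.4, 1.5]{Ma1})} Suppose that $\bar Y$ is a canonical cover. Then $T_{\bar Y}$ is free, and the Enriques quotients are the surfaces $\bar Y^\delta$ with $[\delta]$ in a non-empty open subset of $\PP(\fg)$. The configuration $R$ of singularities is one of the eight in Table $\ref{tabR}$, and each of these occurs on some canonical cover.
\item[$(2)$] {\rm (\cite[\S3.2]{Ma1})} Suppose that $\bar Y$ has one of these configurations, and that $\delta\in\fg$ has no fixed point and satisfies $\delta^2\in k\delta$. Then $\bar Y^\delta$ is a smooth Enriques surface with canonical cover $\bar Y$.
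\item[$(3)$] {\rm (\cite[Theorem 1.2]{Ma2})} All singular points of $\bar Y$ have Artin coindex $0$. Thus a point of type $A_1$, $D_{2j}$, $E_7$, $E_8$ is formally given by $z^2=f$ with $f=xy$, $x^2y+xy^j$, $x^3+xy^3$, $x^3+y^5$ respectively.
\end{itemize}
\end{theorem}

\section{Possible singularities and Enriques sublattices}\label{sec3}

Let $V_j$ be the space of vectors of even weight in $\F_2^j$, taken modulo ${\bf 1}=(1,\dots,1)$ if $4\mid j$, with $q={\rm wt}/2$. Let $V'$ be $\F_2^6$ with $q=\binom{\rm wt}{2}$, and let $V''$ be the split plane. Denote by $\Theta_R$ the symmetry group of the Dynkin diagram $R$.

\begin{table}[ht]\small
\begin{tabular}{l|c|l|l||l|c|l|l}
$R$&$s$&$V_R$&$\Theta_R$&$R$&$s$&$V_R$&$\Theta_R$\\ \hline
$12A_1$&5&$V_{12}$&$\fS_{12}$&$3D_4$&3&$V_3^{\oplus3}$&$\fS_3\wr\fS_3$\\
$8A_1+D_4$&4&$V_8\oplus V_3$&$\fS_8\times\fS_3$&$D_4+D_8$&2&$V_3\oplus V''$&$\fS_3\times\fS_2$\\
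$6A_1+D_6$&3&$V'$&$\fS_6\times\fS_2$&$D_4+E_8$&1&$V_3$&$\fS_3$\\
$5A_1+E_7$&2&$V_5$&$\fS_5$&$D_{12}$&1&$V_3$&$\fS_2$
\end{tabular}
\smallskip
\caption{Here $\dim V_R=2s$. Each $\fS_2$ acts by a reflection, which on $V'$ is $x\mapsto x+{\rm wt}(x){\bf 1}$.}\label{tabR}
\end{table}

\begin{lemma}\label{K}
Each of these root lattices $R$ has a unique even overlattice $K_R$ of type {\rm I} with no new roots. Its discriminant form is $V_R$, and $\Or(K_R)$ acts on $V_R$ through $\Theta_R$.
\end{lemma}
\begin{proof}
There is a unique $c\in R^*/R$ with $x^2\equiv\la x,c\ra\bmod\Z$ for all $x\in R^*$. An even overlattice is of type I if and only if it contains $c$. In the right half of the table $c=0$. In the left half, $c$ is half the sum of the simple roots of the $A_1$'s, plus a vector of norm $-1$ in $D_6^*$ or $-3/2$ in $E_7^*$ when these occur. Its shortest representatives have norm $-6,-4,-4,-4$. So $K_R=R+\Z c$ is even and has no new roots, and $c^\perp/\la c\ra$ is the space listed.

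In each case every non-zero $x\in V_R$ with $q(x)=0$ is represented by a vector of norm $-2$. Hence any larger even overlattice has new roots. Finally $\Or(K_R)=\Or(R)$, and the Weyl group of $R$ acts trivially on $V_R$.
\end{proof}

A primitive sublattice $M\subset S$ is an \emph{Enriques sublattice of type $R$} if $M\cong E_{10}(2)$ and $M^\perp\cong K_R$. Note that $E_{10}(2)$ is of type I and has no roots. Put $d=s+\sigma-5$ and
\[
\calI_R=\{(C,\iota)\ :\ C\subset V_R\text{ a subspace},\ \dim C=d,\ \iota:C\to A\text{ an isometric injection}\}.
\]

\begin{proposition}\label{glue}
The $\Gamma$-orbits of Enriques sublattices of type $R$ correspond bijectively to the orbits of $\Theta_R\times G$ on $\calI_R$.
\end{proposition}
\begin{proof}
Write $K=K_R$ and $V=V_R$. Consider a primitive embedding $K\subset S$ with complement $M\cong E_{10}(2)$, and put $B=A_M$. The natural map $S^*\to V\oplus B\oplus A$ has kernel $K\oplus M$. Its image $\Lambda$ is totally singular of dimension $s+5+\sigma$, which is half the total dimension. It meets each of the three summands trivially, and hence projects onto each. So $\Lambda_0=\Lambda\cap(V\oplus A)$ has dimension $d$ and is the graph of an element of $\calI_R$. Moreover $\Lambda/\Lambda_0$ is the graph of an isometry $\Lambda_0^\perp/\Lambda_0\to B$. For later use we note that
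\begin{equation}\label{y}
\dim\,(S^*\cap M\otimes\Q)/M=\dim\Lambda\cap(B\oplus A)=5+\sigma-s>0.
\end{equation}

Suppose that two embeddings give the same $\Lambda_0$. Since $\Or(M)\to\Or(B)$ is onto, we can identify their complements so that they give the same $\Lambda$. This identification and the identity of $K$ extend to an isometry of $S$ which is trivial on $A$.

Conversely, let $\Lambda_0\subset V\oplus A$ be the graph of an element of $\calI_R$. Both $V$ and $A$ have sign $-$, so $\Lambda_0^\perp/\Lambda_0$ is split of dimension 10. An isometry onto $B$ defines $\Lambda$ as above. Then $\Lambda\cap(V\oplus B)$ defines an even overlattice $S'$ of $K\oplus M$ of type I, in which $K$ and $M$ are primitive, and $\Lambda$ defines an isometry $A_{S'}\to A$. By Nikulin's theorems this is induced by an isometry $S'\to S$.

Thus $\calI_R$ classifies the embeddings up to the kernel of $\Or(S)\to\Or(A)$. Dividing by $\Or(K)$ and by $G$ gives the assertion.
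\end{proof}

Call $h\in M$ \emph{generic} if it lies in the positive cone and all roots orthogonal to it lie in $M^\perp$. Such vectors exist, since the root hyperplanes are locally finite. Call $M$ \emph{nef} if it contains a generic nef vector.

\begin{lemma}\label{nef}
Every $W$-orbit of Enriques sublattices has exactly one nef member. A nef Enriques sublattice contains two distinct primitive nef isotropic vectors.
\end{lemma}
\begin{proof}
Moving a generic vector into the nef cone gives a nef member $M$, with a generic nef vector $h$. Suppose that the projection $\mu\in M^*$ of a root $r$ has $\mu^2=-1$. Then $r-2\mu$ is a root orthogonal to $r$. The product of the two reflections preserves $M$ and acts on it by $x\mapsto x+2\la x,\mu\ra\mu$. Let $W_M\subset W$ be generated by these products.

We claim that every $x\in M$ in the closed positive cone is $W_M$-equivalent to a nef vector. Choose $x$ in its orbit with $\la x,h\ra$ minimal. Suppose that $\la x,r\ra<0$ for a nodal curve $r$, with projection $\mu$. Then $\la h,\mu\ra>0>\la x,\mu\ra$, so $\mu^2<0$. Also $\mu^2$ is an integer, and $\mu^2>-2$ because $r\notin M$. Hence $\mu^2=-1$, and we can lower $\la x,h\ra$. This proves the claim.

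Let $wM$ be nef, with a generic nef vector $h'$. Choose $u\in W_M$ such that $uw^{-1}h'$ is nef. A $W$-orbit contains only one nef vector, so $h'=uw^{-1}h'$ is a generic vector of $M$. The roots orthogonal to $h'$ span both $M^\perp$ and $(wM)^\perp$ over $\Q$. Thus $wM=M$.

By (\ref{y}) there is $y\in S^*\cap M\otimes\Q$ not in $M=2M^*$. The linear form $\la\,\cdot\,,y\ra\bmod2$ on $M$ is non-zero. It is $W_M$-invariant, because $\la\mu,y\ra=\la r,y\ra\in\Z$. It takes both values on the non-zero singular vectors of $E_{10}/2E_{10}$. These form one orbit under $\Or(E_{10})$, so all of them lift to primitive isotropic vectors. The claim now gives the second assertion.
\end{proof}

\section{Elliptic fibrations and derivations}\label{sec4}

\begin{proposition}\label{necessary}
If $Y\to\bar Y$ is the resolution of a canonical cover with configuration $R$, then $\Pic(\bar Y)\subset S$ is a nef Enriques sublattice of type $R$.
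\end{proposition}
\begin{proof}
The $\mu_2$- or $\alpha_2$-torsor $\pi:\bar Y\to X$ is given by a derivation $\delta$ with $\delta^2=a\delta$, $a\in k$. Since $H^1(\calO_{\bar Y})=0$, it lifts to a derivation $\nabla$ of any line bundle. The operator $\nabla^2-a\nabla$ is a constant, which we can make zero by adding a constant to $\nabla$. So the bundle descends to $X$. Hence $M=\Pic(\bar Y)=\pi^*\Pic(X)\cong E_{10}(2)$.

The singularities are rational, so $M=R^\perp$ is primitive. The projection $S^*\to(M^\perp)^*$ is onto and $S,M$ are of type I, so $M^\perp$ is of type I. The roots orthogonal to an ample class of $\bar Y$ lie in $R$. Thus $M^\perp\cong K_R$ by Lemma \ref{K}, and $M$ is nef.
\end{proof}

We now prove the converse. Let $M$ be a nef Enriques sublattice of type $R$. A generic nef vector defines a contraction $\rho:Y\to\bar Y$ with configuration $R$ and $\Pic(\bar Y)=M$. Let $U$ be the smooth locus of $\bar Y$. By Lemma \ref{nef}, two distinct genus one fibrations of $Y$ factor through $\bar Y$.

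\begin{lemma}\label{elliptic}
The fibration defined by a primitive nef isotropic vector $e\in M$ is elliptic.
\end{lemma}
\begin{proof}
Suppose that it is quasi-elliptic. Then the root system $\Phi$ of $e^\perp/\Z e$ has rank 20, with components of type $A_1$, $D_{2j}$, $E_7$, $E_8$ (\cite{RS2}, \cite[Chapter V]{CD}). Let $\tau$ be $-1$ on $M$ and $+1$ on $M^\perp$. It preserves $S$, because $2M^*\subset M$. On $\Phi\otimes\Q$ its fixed space has dimension 12 and is spanned by roots. Its $(-1)$-eigenspace has dimension 8 and contains no root, since $M$ has none.

A general fixed vector therefore lies on no wall. So $\tau$ permutes a system of simple roots, and it interchanges exactly eight pairs. It cannot interchange two components, since the fixed space is spanned by roots. A component contains at most one interchanged pair, and then it has rank at least 4. Hence $\Phi$ has rank at least 32, a contradiction.
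\end{proof}

\begin{lemma}\label{free}
The sheaf $T_{\bar Y}$ is free.
\end{lemma}
\begin{proof}
The difference $\chi(T_{\bar Y})-\chi(T_Y)$ is the sum of the lengths of $R^1\rho_*T_Y$ and $T_{\bar Y}/\rho_*T_Y$, so it depends only on the formal types of the singularities. By Theorem \ref{known}, (1) and (3), these are the same as on some canonical cover, where the tangent sheaf is free. Hence $\chi(T_{\bar Y})=4$. The form $\omega$ makes $T_{\bar Y}$ self-dual, and Serre duality gives $h^0(U,\Omega^1)=h^0(T_{\bar Y})\geq2$.

Take independent $\xi,\eta\in H^0(U,\Omega^1)$ and suppose that $\eta=t\xi$ for a rational function $t$. By Lemma \ref{elliptic}, a general fiber $F\subset U$ of either fibration is a smooth elliptic curve. The bundle $\Omega^1_U|_F$ is an extension of $\calO_F$ by $\calO_F$, so its non-zero sections vanish nowhere. Hence $t$ is constant on the general fibers of both fibrations. Then $t\in k$, which is absurd. So $\xi\wedge\eta$ is a non-zero multiple of $\omega$, and $\Omega^1_U$ is free. The lemma follows by reflexivity.
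\end{proof}

Thus $\fg=H^0(T_{\bar Y})$ has dimension 2, and $\fg^*=H^0(U,\Omega^1)$. For $\xi\in\fg^*$ and $\delta,\delta'\in\fg$ the functions $\xi(\delta)$ are constant. The formulas of Cartan and Cartier become
\begin{equation}\label{cartier}
d\xi(\delta,\delta')=\xi([\delta,\delta']),\qquad (\mathcal C\xi)(\delta)^2=\xi(\delta^2)\ \text{ if }d\xi=0,
\end{equation}
where $\mathcal C$ is the Cartier operator.

\begin{lemma}\label{closed}
If $R$ has a component $A_1$, then $\fg$ is not abelian. Otherwise $\delta^2=0$ for all $\delta\in\fg$. In both cases $\delta^2\in k\delta$ for all $\delta\in\fg$.
\end{lemma}
\begin{proof}
The locally exact forms on $U$ are identified with the kernel of Frobenius on $H^1(U,\calO)$. Since $H^1(\calO_{\bar Y})=0$, this is the kernel of
\begin{equation}\label{local}
\bigoplus_{p\in{\rm Sing}\,\bar Y}N_p\to H^2(\bar Y,\calO)\cong k,\qquad N_p=\ker({\rm Frob}\,|\,H^2_p(\calO)).
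\end{equation}
We compute $N_p$ (compare \cite[\S4]{Ma2}). Write the local equation as $z^2=f=xf_1^2+yf_2^2+xyf_3^2$. An element of $H^2_p(\calO)$ is $\alpha+\beta z$ with $\alpha,\beta\in H^2_{(x,y)}(k[[x,y]])$. Its square vanishes if and only if $\alpha=0$ and all $\beta f_i=0$. So $N_p$ is the annihilator of the ideal $(z,f_1,f_2,f_3)=(z,x,y^l)$, where $l=0,\lfloor j/2\rfloor,1,2$ for $A_1,D_{2j},E_7,E_8$. By local duality and $\omega$, it is dual to $k[y]/(y^l)$, and the map in (\ref{local}) is evaluation at 1.

If $R$ has no component $A_1$, the sum of the numbers $l$ is 3. Then all elements of $\fg^*$ are locally exact, and (\ref{cartier}) gives $\delta^2=0$.

Otherwise the sum is at most 1, and there is no non-zero locally exact form. If $\fg$ were abelian, all elements of $\fg^*$ would be closed, and $\mathcal C$ would be bijective on $\fg^*$. Writing $\omega=\xi\wedge\eta$, we would get $\mathcal C\omega=\mathcal C\xi\wedge\mathcal C\eta\neq0$, so $Y$ would be ordinary. Hence $\fg$ is not abelian. It then has trivial center, and ${\rm ad}\,\delta$ has rank at most 1. Therefore $\delta^2={\rm tr}({\rm ad}\,\delta)\,\delta$.
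\end{proof}

\begin{proposition}\label{sufficient}
The surface $\bar Y$ is a canonical cover. Each isomorphism class of its Enriques quotients comes from only finitely many points of $\PP(\fg)$.
\end{proposition}
\begin{proof}
A non-zero $\delta\in\fg$ has no fixed point on $U$. At a singular point $p$, the derivation $\partial_z$ does not fix $p$, and $\fg$ generates the tangent module. So the elements fixing $p$ form a proper subspace of $\fg$. By Lemma \ref{closed}, Theorem \ref{known}, (2) applies to a general $\delta$.

Isomorphisms of Enriques surfaces lift to canonical covers. So it remains to show that $\Aut(\bar Y)$ has finite image in ${\rm GL}(\fg)$. The stabilizer of $M$ in $\Gamma$ has finite index in $\Or(M)\times\Or(M^\perp)$ and is therefore finitely generated. By Lemma \ref{nef}, its image in $\Gamma/\pm W$ is that of $\Aut(\bar Y)$. As $\Aut(Y)\to\Or(S)$ has finite kernel, $\Aut(\bar Y)$ is finitely generated. So is its subgroup of finite index which fixes $\omega$ and every singular point.

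An element $g$ of this subgroup has determinant 1 on $\fg^*$. If $\fg$ is not abelian, $g$ fixes the non-zero linear form ${\rm tr}\circ{\rm ad}$ and is unipotent. Otherwise $\fg^*$ is the kernel of (\ref{local}), up to a Frobenius twist. The eigenvalues of $g$ on $N_p$ have the form $1,c,\dots,c^{l-1}$, so those on $\fg^*$ have the form $(1,c)$ or $(c,c^2)$. Hence $c^3=1$. In all cases $g^6$ is trivial on $\fg^*$. A finitely generated linear torsion group is finite, and we are done.
\end{proof}

\section{Examples}\label{sec5}

The preceding sections reduce the classification to finding the orbits of $\Theta_R\times G$ on $\calI_R$. For $\sigma\le2$ they can be listed directly.

\subsection{Artin invariant 1}
The surface is $w^2=xyz(x^3+y^3+z^3)$ (see \cite[\S1]{Sh2}). For a primitive cube root of unity $\zeta$, the map $(x,w)\mapsto(\zeta x,\zeta^2w)$ is non-symplectic. So $n=3$, and $G$ permutes the three non-zero vectors of $A$ transitively. They all have $q=1$.

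For $12A_1$ the line $C$ is spanned by a vector of weight 2 or 6. For $8A_1+D_4$ we have $C=0$, and in the other cases $d<0$. This gives three orbits and recovers Kond\=o's theorem.

\subsection{Artin invariant 2}
Here $A$ has 5 non-zero vectors with $q=0$ and 10 with $q=1$. Up to $\fS_{12}$, a plane in $V_{12}$ is a partition of 12 into four parts of equal parity, at most one of them zero. The planes $(4,4,4,0)$ and $(6,2,2,2)$ are totally singular and do not embed in $A$. For the others, the numbers of embeddings modulo the stabilizer of the plane are as follows.
\[
\begin{array}{cccccccc}
8220&6420&4422&7311&5331&9111&5511&3333\\ \hline
15&30&15&10&10&10&30&10
\end{array}
\]
Their sum is 130. For $8A_1+D_4$ there are two orbits of non-zero vectors with $q=0$ and three with $q=1$, which give $2\cdot5+3\cdot10=40$. For $6A_1+D_6$ and $3D_4$ we have $C=0$. So there are 172 orbits if $n=1$, and $170/5+2=36$ if $n=5$.

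\section{Classification}\label{sec6}

\begin{theorem}\label{Main1}
The families of Enriques surfaces covered by $Y$ whose canonical cover has configuration $R$ correspond bijectively to the orbits of $\Theta_R\times G$ on $\calI_R$. They exist if and only if $|\sigma-5|\le s$.
\end{theorem}
\begin{proof}
By Propositions \ref{necessary} and \ref{sufficient}, the contractions of $Y$ onto canonical covers correspond to the nef Enriques sublattices. Two covers are isomorphic if and only if the sublattices are equivalent under $\Aut(Y)$. By Theorem \ref{torelli} and Lemma \ref{nef}, these classes correspond to the $\Gamma$-orbits of all Enriques sublattices. Now apply Proposition \ref{glue}.

The inequality says that $0\le d\le2s$. We always have $d\le\sigma$, and a quadratic space of dimension $d\le\sigma$ embeds in $A$ unless it is totally singular of dimension $\sigma$. This proves the last assertion.
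\end{proof}

We first compute $N_R(\sigma)=|\calI_R/\Theta_R|$. For a quadratic space $C$ over $\F_2$, let $C_0$ be the kernel of $q$ on the radical of the bilinear form. We say that $C$ has \emph{type} $(a^\varepsilon,r)$ if $\dim C_0=r$ and $C/C_0$ has dimension $a$ and sign $\varepsilon$. The sign is omitted when $a$ is odd. Put $o(0^+)=1$ and
\[
o((2j)^\pm)=2^{j(j-1)+1}(2^j\mp1)\prod_{i=1}^{j-1}(4^i-1),\qquad o(2j+1)=2^{j^2+1}\prod_{i=1}^{j}(4^i-1).
\]
We read $1/o$ as 0 for $0^-$ and for negative dimensions.

To embed $C$ in $A$, we embed $C_0$, then embed $C/C_0$ in $C_0^\perp/C_0$, and then choose one of $2^{ar}$ lifts. By Witt's theorem the number of embeddings is
\begin{equation}\label{emb}
e_\sigma(a^\varepsilon,r)=\frac{o((2\sigma)^-)}{2^{rc+\binom r2}\,o(c^{-\varepsilon})},\qquad c=2\sigma-a-2r .
\end{equation}
Similarly, the number of subspaces of type $(a^\varepsilon,r)$ in a space $X$ of type $(b^\eta,t)$ is
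\begin{equation}\label{sub}
\sum_{i=0}^r\gauss{t}{r-i}_2 2^{(a+i)(t-r+i)}\cdot
\frac{o(b^\eta)\,\kappa(b-2i-a)}{2^{i(b-2i)+\binom i2}\,|{\rm GL}_i(\F_2)|\,o(a^\varepsilon)} ,
\end{equation}
where
\[
\kappa(c)=\frac1{o(c^{\varepsilon\eta})},\quad\frac1{o(c)},\quad\frac2{o(c)},\quad\frac1{o(c^+)}+\frac1{o(c^-)}
\]
according as $(a,b)$ is (even, even), (even, odd), (odd, even), (odd, odd). Indeed, the fraction in (\ref{sub}) is the classical number of subspaces of type $(a^\varepsilon,i)$ in $X/X_0$. The factor before it counts the lifts which meet $X_0$ in dimension $r-i$.

An element $g\in\Theta_R$ fixes $(C,\iota)$ if and only if $C$ lies in the fixed space $V_R^g$. Let $w_R(a^\varepsilon,r)$ be the average over $g$ of the number (\ref{sub}) for $X=V_R^g$. Burnside's lemma gives
\begin{equation}\label{burnside}
N_R(\sigma)=\sum_{a+r=d,\ \varepsilon}w_R(a^\varepsilon,r)\,e_\sigma(a^\varepsilon,r).
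\end{equation}

The fixed spaces are found from cycle types. Let $j=8$ or 12, and let $g\in\fS_j$ have $c_i$ cycles of length $\equiv i\bmod4$. Put $c=c_1+c_3$ and $c'=c_0+c_2$. The space $V_j^g$ is spanned by the unions of cycles of even total length and, if $c=0$, by a vector $x$ with $gx=x+{\bf 1}$. So its type is
\[
\begin{array}{l|ccc}
&c>0&c=0,\ j=12&c=0,\ j=8\\ \hline
c_2>0&(c-1,c'-1)&(2^-,c'-2)&(2^+,c'-2)\\
c_2=0&((c-2)^\varepsilon,c')&(1,c'-1)&(0^+,c')
\end{array}
\]
where $\varepsilon=+$ if and only if $c_1\equiv c_3\bmod8$. On $V_3$ the elements of order $1,2,3$ have fixed spaces of type $(2^-,0),(1,0),(0^+,0)$. The remaining cases are read off from Table \ref{tabR} in the same way.

In Table \ref{tabw}, the column $\#g$ lists, for $r=0,1,\dots$, the number of $g$ whose fixed space has type $(a^\varepsilon,r)$. The column $w_R$ lists the resulting values $w_R(a^\varepsilon,r)$. Omitted entries are zero. Substituting in (\ref{burnside}) gives Table \ref{tabN}. For instance,
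\[
N_{12A_1}(3)=\tfrac23\cdot3240+1\cdot2160+\tfrac58\cdot6480+\tfrac53\cdot4320=15570 .
\]

\begin{table}[p]\scriptsize
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|l}
\multicolumn{3}{c}{$12A_1$}\\
$a^\varepsilon$&$\#g$&$w_R$\\ \hline
$0^+$&74972160, 45048960, 4989600&1, 1, 1/3, 1/21, 43/20160\\
$1$&127074816, 81069120, 17519040, 1663200, 62370&2, 2, 2/3, 33/448, 149/80640\\
$2^+$&16727040, 3326400&1, 1, 25/96, 3/224\\
$2^-$&44509696, 23950080, 4158000, 311850, 10395&5/6, 5/8, 71/576, 107/16128, 1/13440\\
$3$&19599360, 8648640, 1178100, 51975&5/3, 31/24, 25/128, 151/32256\\
$4^+$&492800&13/18, 31/96, 7/432\\
$4^-$&1900800, 332640&13/30, 47/240, 337/23040, 17/107520\\
$5$&1064448, 249480, 13860&23/40, 173/1440, 337/138240\\
$6^+$&19008, 2970&103/1680, 103/32256\\
$6^-$&36960&733/12960, 173/34560, 17/414720\\
$7$&15840, 1485&173/18144, 173/967680\\
$8^+$&440&379/5443200\\
$8^-$&&1/6720, 1/967680\\
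$9$&66&1/806400\\
$10^-$&1&1/12!
\end{tabular}

\medskip
\begin{tabular}{c|l|l||l|l}
&\multicolumn{2}{c||}{$8A_1+D_4$}&\multicolumn{2}{c}{$6A_1+D_6$}\\
$a^\varepsilon$&$\#g$&$w_R$&$\#g$&$w_R$\\ \hline
$0^+$&16896, 16800, 2520&1, 2, 5/6, 5/56&&1, 2, 2/3\\
$1$&42368, 59136, 17220, 1260&3, 9/2, 31/24, 33/448&304, 300, 60&3, 3, 11/24\\
$2^+$&8960, 2520, 210&3, 19/8, 59/192&144, 90&5/2, 9/8\\
$2^-$&11136, 9240, 1260&3/2, 31/24, 113/576, 43/8064&160, 90, 15&7/6, 7/12, 1/24\\
$3$&28224, 13020, 1365&13/3, 31/16, 65/576&160, 60&2, 19/48\\
$4^+$&1344, 420&25/24, 49/288&40&2/9\\
$4^-$&4704, 1260, 105&101/120, 361/1920, 7/1440&&13/60, 3/160\\
$5$&1512, 294&151/360, 311/11520&16&13/360\\
$6^+$&114&53/4480&&\\
$6^-$&&167/8640, 17/34560&1&1/1440\\
$7$&31&167/241920&&\\
$8^-$&1&1/241920&&
\end{tabular}

\medskip
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|l|l||l|l||l|l||l|l||l|l}
&\multicolumn{2}{c||}{$3D_4$}&\multicolumn{2}{c||}{$5A_1+E_7$}&\multicolumn{2}{c||}{$D_4+D_8$}&\multicolumn{2}{c||}{$D_4+E_8$}&\multicolumn{2}{c}{$D_{12}$}\\
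$a^\varepsilon$&$\#g$&$w_R$&$\#g$&$w_R$&$\#g$&$w_R$&$\#g$&$w_R$&$\#g$&$w_R$\\ \hline
$0^+$&224, 108, 36&1, 1, 1/3&24, 30&1, 1&&1, 2&2&1&&1\\
$1$&360, 216, 81&2, 2, 3/8&20, 15&1, 1/2&2, 3&3, 5/2&3&1&1&2\\
$2^+$&&1, 5/8&20&1/2&2&2&&&&\\
$2^-$&120, 54, 18&5/6, 13/24, 7/144&&1/6, 1/24&&7/6, 5/12&1&1/6&1&1/2\\
$3$&36, 27&4/3, 1/3&10&1/6&4&7/6&&&&\\
$4^+$&6&1/6&&&&&&&&\\
$4^-$&&5/24, 1/48&1&1/120&1&1/12&&&&\\
$5$&9&5/144&&&&&&&&\\
$6^-$&1&1/1296&&&&&&&&
\end{tabular}
\smallskip
\caption{Fixed spaces and the averages $w_R$.}\label{tabw}
\end{table}

\begin{table}[ht]\footnotesize
\begin{tabular}{c|r|r|r|r}
$\sigma$&$12A_1$&$8A_1+D_4$&$6A_1+D_6$&$3D_4$\\ \hline
1&6&1&&\\
2&130&40&1&1\\
3&15570&5031&162&99\\
4&11587659&2462637&60452&35054\\
5&43846101684&4744759602&70517700&49267020\\
6&614290493090560&31914358590400&245298530048&213110268800\\
7&$40251640775\,u_7$&$982457456\,u_7$&$3361764\,u_7$&$3411240\,u_7$\\
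8&$82459783\,u_8$&$873270\,u_8$&$1008\,u_8$&$1120\,u_8$\\
9&$5611\,u_9$&$20\,u_9$&&\\
10&$u_{10}$&&&
\end{tabular}

\medskip
\begin{tabular}{c|r|r|r|r}
$\sigma$&$5A_1+E_7$&$D_4+D_8$&$D_4+E_8$&$D_{12}$\\ \hline
3&1&1&&\\
4&255&646&1&1\\
5&154616&757592&528&1056\\
6&229806720&1753340160&366080&1098240\\
7&$1008\,u_7$&$10080\,u_7$&&
\end{tabular}
\[
\begin{array}{ll}
u_7=2^{15}\cdot3\cdot11\cdot13\cdot43,&u_9=2^{42}\cdot3^5\cdot11\cdot13\cdot17\cdot19\cdot43\cdot127\cdot257,\\
u_8=2^{27}\cdot11\cdot13\cdot43\cdot127\cdot257,&u_{10}=o(20^-)/(12!\,o(10^+)).
\end{array}
\]
\caption{The numbers $N_R(\sigma)$.}\label{tabN}
\end{table}

\begin{theorem}\label{Main2}
The number of families of Enriques surfaces covered by $Y$ with configuration $R$ is
\[
\frac1n\Bigl(N_R(\sigma)+\sum_{1\ne\gamma\in G}f_R(\gamma)\Bigr).
\]
Here $N_R(\sigma)$ is given in Table $\ref{tabN}$. If $d=0$, then $f_R(\gamma)=1$. If $d\neq0$, then $f_R(\gamma)=0$ except in the following cases$:$
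\[
\begin{array}{c|ccc|c|c}
R&\multicolumn{3}{c|}{8A_1+D_4}&5A_1+E_7,\ D_4+D_8&6A_1+D_6\\ \hline
\sigma&3&5&7&5&6\\
\text{order of }\gamma&3&3&3&3&5\\
f_R(\gamma)&54&36960&162742272&176&208
\end{array}
\]
\end{theorem}
\begin{proof}
By Theorem \ref{Main1} and Burnside's lemma, the formula holds with $f_R(\gamma)$ equal to the average over $g\in\Theta_R$ of the number of $(C,\iota)$ with $gC=C$ and $\iota g=\gamma\iota$. The case $d\le0$ is clear. Let $d>0$, and write $\F_2[\gamma]=\F_{4^m}$ as in Lemma \ref{G}. If such a pair exists, then $2m$ divides $d\le2s$, and $5-s=\sigma-d$ is an odd multiple of $m$. This leaves $(s,m)=(4,1),(2,1),(3,2)$.

Let $m=1$, so that $\gamma$ has order 3. Then $A$ and $\ker(g^2+g+1)$ are Hermitian spaces over $\F_4$ with norm $q$, and we count isometric injections of $\F_4$-subspaces. A non-degenerate Hermitian space of dimension $j$ has $2^{j-1}(2^j-(-1)^j)$ vectors of norm 1.

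For $g\in\fS_8\times\fS_3$, each 3-cycle contributes a non-degenerate line to $\ker(g^2+g+1)$, and a 6-cycle contributes a line in the radical. So the pair (rank, nullity) is $(3,0)$, $(2,0)$, $(1,1)$, $(1,0)$, $(0,1)$ for the proportions $\frac1{54},\frac19,\frac1{18},\frac13,\frac19$ of the elements, and $(0,0)$ for the others. On average there are $1$ non-degenerate line, $\frac23$ isotropic lines, $\frac13$ planes of rank 2, $\frac29$ planes of rank 1, and $\frac1{54}$ subspaces of dimension 3. For $\sigma=3,5,7$ we get
\[
36+\tfrac23\cdot27,\qquad528\,\bigl(\tfrac13\cdot120+\tfrac29\cdot135\bigr),\qquad\tfrac1{54}\cdot8256\cdot2016\cdot528,
\]
and for $\sigma=9$ we get 0. For both configurations with $s=2$, the kernel is a non-degenerate line for one third of the elements and is zero otherwise. This gives $528/3=176$ for $\sigma=5$, and 0 for $\sigma=7$.

Let $m=2$. Then $\gamma$ has order 5, $d=4$ and $\sigma=6$. The group $\fS_3\wr\fS_3$ has no element of order 5. One fifth of the elements of $\fS_6\times\fS_2$ have order divisible by 5, and each of them determines $C$, a non-degenerate Hermitian line over $\F_{16}$. The space $A\cong\F_{16}^3$ has $4^2(4^3+1)=1040$ vectors of norm 1. This gives 208.
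\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
The possible values of $n$ follow from Lemma \ref{G} and Theorem \ref{torelli}, and from section \ref{sec5} when $\sigma=1$. Summing Theorem \ref{Main2} over $R$ gives $N$. The ranges of $\sigma$ are those of Theorem \ref{Main1}. Each family is 1-dimensional by Theorem \ref{known}, (1) and Proposition \ref{sufficient}. Different families are disjoint because their canonical covers are not isomorphic.
\end{proof}

\end{document}
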